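\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\tr{\mathop{\rm tr}\nolimits}
\def\F{{\cal F}}

\begin{document}
\title{Three-party quantum states of rank $r$ are determined by two
two-party reduced states exactly when $r<d_B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every rank-$r$ state of a tripartite system $ABC$ is fixed, among
states of rank at most $r$, by its reduced states on $AB$ and $BC$ if and
only if $r$ is smaller than the dimension of $B$. This threshold leads to
a rule for merging overlapping marginals of a many-party pure state. The
rule proves a conjecture of Wyderka, Huber and G\"uhne. For large local
dimension it yields the complete list of families of marginals that
determine almost all pure states among pure states.
\end{abstract}

\maketitle

A pure state of many parties carries far fewer parameters than a general
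density matrix, and its lower order correlations usually leave no freedom
for the higher ones \cite{LPW,LW}. Tomography from local data rests on
this fact. It raises two questions: how much purity is needed, and which
of the reduced states have to be known?

Di\'osi \cite{Dio} showed that a generic pure state of $ABC$ is the only
pure state with its marginals $\rho_{AB}$ and $\rho_{BC}$. Under
restrictions on the dimensions, mixed competitors can be excluded too
\cite{LW,Chen,Huang}. Ref.~\cite{Chen} also obtains uniqueness among all
states for ranks up to a ratio of local dimensions, which for equal
dimensions means rank one. Ref.~\cite{Qiu} treats mixed three-qubit states
with all three marginals known. For $n$ parties of dimension $d$,
marginals of just over half of the parties determine a generic pure state
\cite{JL}, and two such marginals are enough \cite{Huang}. Among pure
states one can go down to half-body marginals. Wyderka, Huber and G\"uhne
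\cite{WHG} proved this for four parties and a chain of three pairs, and
conjectured that a star of three pairs works as well. Zhang, Shi and Zhang
\cite{ZSZ} proved that four suitably chosen half-body marginals suffice
for every even $n\geq4$.

We shall prove three statements. All parties have finite dimension at
least two, and $d_S$ is the dimension of a set $S$ of parties.
Di\'osi's theorem is the case $r=1$ of the first statement.

\medskip\noindent
{\bf (I)} {\it A generic rank-$r$ state of $ABC$ is the only state of rank
at most $r$ with its marginals $\rho_{AB},\rho_{BC}$ if and only if
$r<d_B$. The number of such states is finite and even for $r=d_B$, and
infinite for $r>d_B$.}
\medskip

Call a family $\F$ of subsets of $[n]=\{1,\dots,n\}$ {\it determining} if
a generic pure $n$-party state is the only pure state with its marginals
on the members of $\F$.

\medskip\noindent
{\bf (II)} {\it Let $S,T\in\F$ overlap, with $d_Sd_T\geq d_{[n]}$. Then
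$\F$ is determining if and only if $\F\cup\{S\cup T\}$ is.}
\medskip

For equal dimensions $d$, the inequality reads $|S|+|T|\geq n$. Let
$\Delta$ be the smallest family that contains $\F$ and is closed under
this merging and under taking subsets.

\medskip\noindent
{\bf (III)} {\it For $d\geq2^n$, the family $\F$ is determining if and
only if either $[n]\in\Delta$, or $\Delta$ contains complementary sets
$K,R$ with $|K|\geq|R|$ and}
\begin{equation}
N_\times:=\sum_{\substack{S\in\Delta\\ S\ {\rm meets}\ K\ {\rm and}\ R}}
(d^2-1)^{|S|}\ \geq\ d^{|R|}.
\label{cross}
\end{equation}
{\it The first alternative is sufficient for every $d\geq2$.}
\medskip

States need not be normalized, and phases of state vectors are ignored.
`Generic' means outside a semialgebraic set of lower dimension, and so
outside a set of measure zero. We use standard facts on the dimension of
semialgebraic sets and on semialgebraic choices, which are analytic on
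dense open sets \cite{BCR}. We also use the {\it parity principle}: a
smooth map from a closed manifold of dimension $p\geq1$ to $\mathbb R^p$
takes each regular value an even number of times \cite{Mil}.

Let us begin with a test for uniqueness. It adapts the stress matrices of
Connelly \cite{Con} and the parity argument of Gortler, Healy and Thurston
\cite{GHT} from the rigidity of frameworks. Related tests are known for
matrix completion and for tensors \cite{SC,CO}.

Let $V\ni1$ be a real space of observables on $\mathbb C^N$, and let
$f(\rho)$ be the list of their expectation values. The states of rank $r$
form a manifold of dimension $\mu=2rN-r^2$. Call such a $\rho$
{\it regular} if ${\rm d}f$ is injective there. Call a state of rank at
most $r$ {\it compatible} with $\rho$ if it has the same $f$. If no
regular state exists, the constant rank theorem gives a generic state a
continuum of compatible ones. Otherwise generic states are regular. The
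annihilator of the image of ${\rm d}f$, and its common kernel, are
\begin{equation}
W_\rho=\{H\in V:H\rho=0\},\qquad J_\rho=\bigcap_{H\in W_\rho}\ker H .
\end{equation}
Let $k\geq r$ be the generic value of $\dim J_\rho$. If regular states
exist, then the following hold for generic $\rho$.

\smallskip
(a) The compatible states are finite in number, regular and of rank $r$.
They all have the same $W_\rho$, and $f$ maps neighborhoods of them
diffeomorphically onto one and the same manifold.

(b) If $k=r$, then $\rho$ is the only compatible state, and
$\rho=E(f(\rho))$ for a real rational map $E$.

(c) If $r=1$ and $k>1$, then there is another compatible state.
\smallskip

To prove (a), let $\cal X$ be the Zariski closure of the image of $f$. It
is irreducible of dimension $\mu$. Its singular points, together with the
images of non-regular and lower-rank states, form a set of smaller
dimension. A generic $f(\rho)$ avoids this set. The fiber is then compact
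and discrete, and at each of its points $f$ is a local diffeomorphism onto
$\cal X$. At each of them, $W$ is the normal space of $\cal X$ at
$f(\rho)$.

In case (b), a compatible $\rho'$ is therefore supported in $J_\rho$,
which is the range of $\rho$. So $\rho'-\rho$ is a tangent vector killed
by ${\rm d}f$, and it vanishes. One finds $W_\rho$ from the equations of
$\cal X$, then $J_\rho$, and then $\rho$, each time by linear algebra.
This gives $E$.

For (c), write $\rho=\psi\psi^\dagger$. The spaces $W$ and $J$ vary
smoothly near $\psi$. Move $\psi$ in a direction $v$, and extend
$H\in W_\rho$ smoothly along the motion. The derivative $\dot H\in V$
obeys $\dot H\psi=-Hv$. Its compression to $J_\rho$ vanishes, as one sees
by differentiating $\bra xH\ket{x'}=0$ for moving $x,x'\in J$. The vectors
$Hv$ span $J_\rho^\perp$ over the reals. Hence any $H'\in V$ with
$H'\psi\perp J_\rho$ is a combination of such $\dot H$ and an element of
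$W_\rho$, and it compresses to zero. Since $\bra\psi H'\ket\psi$ is real,
$H'\psi\perp J_\rho$ amounts to at most $2k-1$ real conditions. So the
compressions of $V$ to $J_\rho$ span at most $2k-1$ dimensions. Thus $f$
maps the projective space of $J_\rho$ into an affine space of dimension
$2k-2$. By (a), $f(\rho)$ is a regular value of this map, and the parity
principle gives (c).

To check $k=r$, we may replace $\rho=\psi\psi^\dagger$ by $\psi\chi$,
where $\psi$ and $\chi$ are independent $N\times r$ and $r\times N$
matrices of rank $r$. Put
\begin{equation}
W(\psi,\chi)=\{H\in V_{\mathbb C}:H\psi=0,\ \chi H=0\}.
\end{equation}
The pair is regular if this space has its least possible dimension,
$\dim V-\mu$. Equivalently, a variation $\dot\psi\chi+\psi\dot\chi$ can be
orthogonal to $V_{\mathbb C}$ only if $\dot\psi=\psi X$ and
$\dot\chi=-X\chi$ for some $X$. Regularity is a Zariski open condition.
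Among regular pairs, so is an upper bound on the dimension of the common
left or right kernel of $W$. The pairs with $\chi=\psi^\dagger$ are
Zariski dense, and for them the two kernels are adjoint. Hence {\it one
regular pair whose left or right common kernel has dimension $r$ proves
$k=r$.}

We now prove (I), with $V$ spanned by the observables of $AB$ and $BC$.
Write $a,b,t$ for $d_A,d_B,d_C$. By symmetry we may take $a\geq t$.
Assume first that $a=t$ and $r\leq b$. A vector of $ABC$ is then a list
$x=(x_1,\dots,x_b)$ of $t\times t$ matrices, on which $A$ acts from the
left and $C$ from the right. A covector $\xi$ acts as
$\sum_\gamma\tr\xi_\gamma x_\gamma$. The elements of $V_{\mathbb C}$ are
\begin{align}
(Hx)_\beta&=\sum_\gamma(G_{\beta\gamma}x_\gamma-x_\gamma G'_{\beta\gamma}),
\nonumber\\
(\xi H)_\gamma&=\sum_\beta(\xi_\beta G_{\beta\gamma}-G'_{\beta\gamma}\xi_\beta),
\label{H}
\end{align}
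where each pair of matrices $G_{\beta\gamma},G'_{\beta\gamma}$ matters
only up to adding a common scalar.

Let $L_\nu$, $\nu=x,y,z$, be the $t\times t$ matrices of spin $(t-1)/2$.
Let ${\sf S}_\nu$ be the $b\times b$ matrices of a direct sum of spins
$1/2$ and $1$, which exists for every $b\geq2$. For small
$\epsilon\neq0$ define
\begin{equation}
\Psi_{\gamma j}=\sum_\nu({\sf S}_\nu)_{\gamma j}L_\nu
+\epsilon\,({\sf S}_z)_{\gamma j}1 ,
\label{Psi}
\end{equation}
and introduce three maps on lists of $b$ matrices:
\begin{gather}
(\lambda G)_j=\sum_\gamma G_\gamma\Psi_{\gamma j},\qquad
(\lambda'G)_j=\sum_\gamma\Psi_{\gamma j}G_\gamma,\nonumber\\
(\omega G)_j=\sum_\gamma[G_\gamma,\Psi_{\gamma j}] .
\end{gather}
The last one acts on lists of traceless matrices. All three are bijective.
Indeed, at $\epsilon=0$ each is, up to sign, a spin-orbit coupling of the
spins $1/2$ and $1$ to spins $l\geq1/2$. Here $l=(t-1)/2$ for $\lambda$
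and $\lambda'$, while $l=1,\dots,t-1$ for $\omega$. The eigenvalues of
such a coupling are among $l/2$, $-(l+1)/2$, $l$, $-1$ and $-(l+1)$. None
of these is zero.

Take for the columns of $\psi$ and the rows of $\chi$
\begin{equation}
(\psi_j)_\gamma=\Psi_{\gamma j},\qquad(\chi_j)_\gamma=\delta_{\gamma j}1,
\qquad j\leq r .
\label{pair}
\end{equation}
The conditions defining $W(\psi,\chi)$ decouple into the rows $\beta$ of
Eq.~(\ref{H}). For $\beta\leq r$, the condition $\chi H=0$ gives
$G_{\beta\gamma}=G'_{\beta\gamma}$, which we may take traceless. Then
$H\psi=0$ says that the first $r$ components of $\omega G_{\beta\cdot}$
vanish. For $\beta>r$, the only condition is
\begin{equation}
(\lambda G_{\beta\cdot}-\lambda'G'_{\beta\cdot})_j=0,\qquad j\leq r .
\label{row}
\end{equation}
Since $\omega$ and $\lambda$ are onto,
\begin{align}
\dim W&=r(b-r)(t^2-1)+(b-r)[b(2t^2-1)-rt^2]\nonumber\\
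&=b^2(2t^2-1)-(2rbt^2-r^2).
\end{align}
This equals $\dim V-\mu$, so the pair is regular for every $r\leq b$.

If $r<b$, the row $\beta=b$ is of type (\ref{row}). Let $x$ lie in the
common right kernel of $W$. Then the matrix
$\sum_\gamma(G_\gamma x_\gamma-x_\gamma G'_\gamma)$ vanishes whenever the
$r$ matrices $Y_j=(\lambda G-\lambda'G')_j$ do. It is thus a linear
function $\Lambda(Y_1,\dots,Y_r)$. Setting $G'=0$, and using that
$\lambda$ is onto, shows that $\Lambda$ commutes with left
multiplications. Setting $G=0$ shows the same for right multiplications.
Hence $\Lambda(Y)=\sum_jc_jY_j$ with scalars $c_j$, and
$x=\sum_jc_j\psi_j$. The kernel has dimension $r$.

For $a>t$ we keep the same pair, in a $t$-dimensional subspace of $A$.
The projector $Q$ onto the complement of that subspace belongs to $W$, so
the common kernels do not grow. Read as matrices between $AB$ and
$C\otimes\mathbb C^r$, both $\chi$ and $\psi$ have the full rank $rt$; for
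$\psi$ this is the bijectivity of $\lambda$. A variation with vanishing
$AB$ marginal therefore has $Q\dot\psi=0$ and $\dot\chi Q=0$, so
regularity persists. By (b), uniqueness holds for $r<b$.

For the rest of (I), purify $\rho$ by a system $D$ of dimension $r$. If
$rt\leq ab$, then $\rho_{CD}$ is generically invertible. The states of
rank at most $r$ with the given $\rho_{AB}$ arise from unitaries on $CD$,
modulo those on $D$. They form a closed manifold of dimension
$r^2(t^2-1)$. Their $BC$ marginals lie in an affine space of dimension
$b^2(t^2-1)$, because $\rho_B$ is fixed. For $r=b$, fact (a) and the
parity principle give a finite even number of solutions. For $r>b$,
generic states cannot be regular. Nor can they if $rt>ab$, since then
\begin{equation}
\mu>a^2b^2(2-t^{-2})\geq b^2(a^2+t^2-1)=\dim V .
\end{equation}
This proves (I).

At the threshold, one more marginal removes the ambiguity. {\it If
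$d_D=d_B$, then the star $\{AB,BC,BD\}$ is determining for $ABCD$.} To see
this, read the pair (\ref{pair}) with $r=b$ as a vector and a covector of
$ABCD$, with $j$ labeling $D$. As before it is enough to treat $a=t$.
By the regularity just shown, a variation invisible on $AB$ and $BC$ is
generated by an operator $X$ on $D$. The $BD$ marginal of $\psi\chi$ is
$\ket\tau\bra\Phi$, where $\Phi_{\gamma j}=\delta_{\gamma j}$ and
$\tau=\epsilon t{\sf S}_z\neq0$. If $X$ commutes with it, then
$\bra\Phi X\propto\bra\Phi$, so $X$ is a scalar. Thus the pair is regular
for the star.

Let $\xi=(\xi_{\beta j})$ lie in the common left kernel. Since
$\sum_\gamma\Psi_{\gamma\gamma}=0$, the operators $\ket u\bra\Phi$ on $BD$
with $u\perp\Phi$ belong to $W$. They force
$\xi_{\beta j}=\delta_{\beta j}\xi_0$. Next fix $j$, some $\beta\neq j$,
and $\nu\in\{x,y\}$. As the three matrices ${\sf S}_\nu$ are linearly
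independent, there is a covector $v$ on $BD$ with
$\sum_{\gamma i}v_{\gamma i}\Psi_{\gamma i}=L_\nu$. Solve
\begin{equation}
(\omega G)_i=-\delta_{ij}L_\nu .
\label{G}
\end{equation}
Let $H_0$ be the operator (\ref{H}) whose only nonzero row is
$G_{\beta\gamma}=G'_{\beta\gamma}=G_\gamma$. Then
$H_0+\ket{\beta j}\bra v$ belongs to $W$, and it annihilates $\xi$ only if
$[\xi_0,G_\gamma]=0$ for all $\gamma$.

The map $\omega$ preserves lists with entries in the span of the $L_\nu$.
So Eq.~(\ref{G}) supplies $2b$ independent lists, all with entries in the
centralizer of $\xi_0$ in that span. This centralizer is therefore a
subalgebra of $\mathfrak{sl}_2(\mathbb C)$ of dimension at least two. Up
to conjugation it contains $L_z$ and $L_+$, and only scalars commute with
both. Hence $\xi\propto\chi$, and (b) proves the claim.

We turn to (II). Put $A=S\setminus T$, $B=S\cap T$, $C=T\setminus S$, and
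let $D$ consist of the remaining parties. We may assume that $A$ and $C$
are nonempty. The hypothesis says $d_D\leq d_B=b$. If $d_D<b$, then (I)
with $r=d_D$ shows that the marginals on $S$ and $T$ already fix the one
on $S\cup T$. So let $d_D=b$. Suppose, for a contradiction, that
$\F'=\F\cup\{ABC\}$ is determining while $\F$ is not.

Then on an open set $\Omega$ of pure states $\psi$ we can choose
analytically a partner $\psi'\neq\psi$ with the same $\F$-marginals.
Denote the $ABC$ marginals of the two by $\rho$ and $\rho'$. Shrinking
$\Omega$, we may assume that $\F'$ determines $\psi$, so that
$\rho'\neq\rho$. By (a), we may also assume $\rho'=\sigma(\rho)$. Here
$\sigma$ is a diffeomorphism between open sets of rank-$b$ states, it
preserves $(\rho_{AB},\rho_{BC})$, and this pair of marginals is injective
on each of the two sets. The map $\psi\mapsto\psi'$ is injective, since
$\psi'$ fixes the $\F'$-marginals of $\psi$. After further shrinking it is
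a diffeomorphism, and both states are generic. Their roles are now
symmetric.

By (b) and (c), every determining family has a rational inverse $E$. It
allows the following {\it continuation}. Let data $y$ of positive trace
depend polynomially on a parameter in a vector space or in a unitary
group. The statement that $E(y)$ is a pure state with data $y$ consists of
rational identities. If it holds on an open set of parameters, it holds on
a dense set.

Apply this to $\F'$ and to the unitaries $U$ on $D$. Let $y(U)$ consist of
$\rho'$ and the $\F$-marginals of $U\psi$. For $U$ near $1$, these are the
data of the partner of $U\psi$. So for a dense set of $U$, some
purification of $\rho'$ shares the $\F$-marginals of $U\psi$. Choose a
party $c$ in $D$. It belongs to a member of $\F$, as otherwise $\F'$ would
not be determining. Put $m=b/d_c$, and let $h$ denote the sum of the $m$
largest eigenvalues. The largest expectation value of $\ket0\bra0_c$ over
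the purifications of $\rho$ is $h(\rho)$. Hence $h(\rho')\geq h(\rho)$,
and by symmetry
\begin{equation}
h(\sigma(\rho))=h(\rho)\qquad{\rm throughout}\ \Omega.
\label{h}
\end{equation}

We next strengthen this one equality by filtering. Let $F$ be an operator
on $B$ close to $1$. The states $F\rho F^\dagger$ and $F\rho'F^\dagger$
have equal marginals on $AB$ and on $BC$. By local injectivity,
$\sigma(F\rho F^\dagger)=F\rho'F^\dagger$. Define
\begin{equation}
M(P)=\tr_B(P\rho_{BD}),\qquad M'(P)=\tr_B(P\rho'_{BD}),
\end{equation}
where $\rho_{BD},\rho'_{BD}$ are marginals of $\psi,\psi'$. The nonzero
spectrum of $F\rho F^\dagger$ is that of $M(F^\dagger F)$. So
Eq.~(\ref{h}) gives $h(M(P))=h(M'(P))$ for all Hermitian $P$ near $1$.
The map $M$ is invertible when $BD$ is maximally entangled, hence for
generic states. Thus $\Gamma=M'M^{-1}$ is an invertible linear map on the
Hermitian operators of $D$. It preserves the trace, because
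$\rho'_B=\rho_B$, and it preserves $h$ near $\rho_D$.

The spectra of $\rho_D$ and $\rho'_D$ are simple. Near them, the gradient
of $h$ at $X$ is the projector $\Pi(X)$ onto the top $m$ eigenvectors.
Differentiating $h(\Gamma X)=h(X)$ yields
\begin{equation}
\Gamma^*\,\Pi(\Gamma X)=\Pi(X).
\end{equation}
So the adjoint $\Gamma^*$ sends an open set of rank-$m$ projectors to
rank-$m$ projectors. By analyticity it maps the whole Grassmannian into
itself, and, being an injective immersion, onto itself.

The linear maps that do so and fix $1$ form a compact group, since the
Grassmannian is compact and spans the Hermitian operators. This group
preserves the trace. It contains the unitary conjugations, which act
irreducibly on traceless Hermitian operators. An invariant inner product
on those operators must then be a multiple of $\tr XX'$. Hence $\Gamma^*$
preserves $\tr\Pi\Pi'$.

We invoke the theorem of Wigner ($m=1$) and Geh\'er \cite{Geh} ($m>1$). A
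map of the rank-$m$ projectors in dimension $b>m$ that preserves
$\tr\Pi\Pi'$ is induced by a unitary or an antiunitary, possibly followed
by $\Pi\mapsto1-\Pi$ if $b=2m\geq4$. Let $\sf T$ be the transposition and
$\Theta(X)=(\tr X/m)1-X$. After rotating $\psi'$ by a unitary on $D$, we
obtain
\begin{equation}
\rho'_{BD}=({\rm id}\otimes\Gamma)\rho_{BD},\qquad
\Gamma\in\{{\rm id},{\sf T},\Theta,\Theta{\sf T}\},
\label{Gamma}
\end{equation}
where the last two occur only for $b=2m\geq4$. The rotation does not
change $\rho'$. On a smaller open set, $\Gamma$ is constant and the
rotated $\psi'$ is analytic in $\psi$.

The case $\Gamma={\rm id}$ is impossible, because the star is determining
and $\rho'\neq\rho$. In the other cases the star still makes
$\psi\mapsto\psi'$ injective, so $\psi'$ is generic. It is then the value
of the rational inverse of the star at
$(\rho_{AB},\rho_{BC},({\rm id}\otimes\Gamma)\rho_{BD})$. By continuation
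in $\psi$ and by continuity, $({\rm id}\otimes\Gamma)\rho_{BD}\geq0$ for
{\it every} pure state of $ABCD$. But for a normalized maximally entangled
$\rho_{BD}$, the three maps produce the negative eigenvalues $-1/b$,
$1/(mb)-1$ and $(1/m-1)/b$, respectively. This contradiction proves (II).

Consider now $n$ parties of the same dimension $d\geq2$, with $n\geq4$
even. Among three distinct sets of size $n/2$, two overlap and can be
merged. Their union has more than $n/2$ parties, so it overlaps the third
set and absorbs it. Therefore {\it any three distinct half-body marginals
that cover all parties are determining.} For $n=4$ this is the conjecture
of Ref.~\cite{WHG}. It also lowers the four marginals of Ref.~\cite{ZSZ}
to three, which is optimal: two half-body marginals either miss a party or
leave the Schmidt phases free.

The third marginal can even be a pair. By two mergers, the family
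\begin{equation}
\{1,\dots,n/2\},\quad\{n/2,\dots,n-1\},\quad\{1,n\}
\end{equation}
is determining. These marginals contain $2d^n+d^4-2d^2$ real numbers,
while an unnormalized pure state has $2d^n-1$ parameters. The excess does
not depend on $n$.

Let us prove the classification (III). By (II) we may replace $\F$ by
$\Delta$, and we may assume $[n]\notin\Delta$. The observables form
$V=\bigoplus_{S\in\Delta}V_S$. Here $V_S$, of dimension $(d^2-1)^{|S|}$,
is spanned by products of traceless operators on the parties of $S$.

For necessity, let $K$ be a largest member of $\Delta$. If $|K|<n/2$,
then $\dim V\leq2^nd^{n-1}<2d^n-1$, and no state is regular. Otherwise let
$R$ be the complement of $K$, and put $q=d^{|R|}$. Call a set
{\it crossing} if it meets both $K$ and $R$. A crossing member has fewer
than $|R|$ parties, or it would merge with $K$. If $R\notin\Delta$, the
same bound holds for every member that meets $R$. The unitaries on $R$
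then move a generic state in $q^2-1$ directions, but they change at most
$2^nd^{2|R|-2}<q^2-1$ of the data. So $\Delta$ is not determining.

If $R\in\Delta$, the Schmidt phases between $K$ and $R$ form a torus of
dimension $q-1$, on which only $N_\times$ data vary. For $N_\times<q-1$,
generic states are not regular. For $N_\times=q-1$, fact (a) and the
parity principle exclude uniqueness. Hence (\ref{cross}) is necessary.

Conversely, assume (\ref{cross}). Then $|R|\geq2$, since otherwise a
crossing member would merge with $K$ into $[n]$. We first find vectors
$u\in{\cal H}_R$ and $w\in{\cal H}_K$, and a complexified sum $V'$ of
crossing spaces $V_S$ with $\dim V'\geq q$, such that
\begin{equation}
V'\ni H\mapsto H(u\otimes w)\in
({\cal H}_R/\mathbb Cu)\otimes({\cal H}_K/\mathbb Cw)
\label{inj}
\end{equation}
is injective. If a crossing member has more than $|R|/2$ parties, shrink
it to a crossing set $S$ of size $\lfloor|R|/2\rfloor+1$, and take
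$V'=V_S$. Then $\dim V'\geq d^{2|S|-1}\geq q$. Generic $u$ and $w$ have
invertible marginals on $S\cap R$ and $S\cap K$, which gives (\ref{inj}).
Otherwise take all crossing $V_S$. Their parts in $R$ and in $K$ have at
most $\lfloor|R|/2\rfloor-1$ parties each. No nonzero sum of operators on
so few parties annihilates a generic $u$ or $w$ \cite{note}. So
(\ref{inj}) is again a restriction of a tensor product of injective maps.

We next choose biorthogonal systems $u_j,u_j^*$ on $R$ and $w_j,w_j^*$ on
$K$, for $j=1,\dots,q$, with $u_1=u$ and $w_1=w$. Write
$e_j=u_j\otimes w_j$, $e_j^*=u_j^*\otimes w_j^*$ and $H_{ij}=e_i^*He_j$.
For $i\geq2$, take $u_i^*$ and $w_i^*$ generic among the covectors that
annihilate $u$ and $w$. By (\ref{inj}), the $q-1$ functionals $H_{i1}$ are
independent on $V'$. They vanish on some nonzero $H^0\in V'$.

It remains to fix $\alpha=u_1^*$ and $\alpha'=w_1^*$, subject to
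$\alpha(u)=\alpha'(w)=1$. Let $\tilde u_i,\tilde w_i$ be fixed vectors
dual to $u_i^*,w_i^*$ for $i\geq2$, and put
\begin{equation}
u_i=\alpha(u)\tilde u_i-\alpha(\tilde u_i)u,\quad
w_i=\alpha'(w)\tilde w_i-\alpha'(\tilde w_i)w .
\end{equation}
Then $H^0_{1i}$ is a bihomogeneous polynomial in $\alpha,\alpha'$. On the
subspace $\alpha(u)=\alpha'(w)=0$ it equals
$\alpha(\tilde u_i)\,\alpha'(\tilde w_i)\,
(\alpha\otimes\alpha')H^0(u\otimes w)$, which by (\ref{inj}) does not
vanish identically. So a generic choice makes $H^0_{1i}\neq0$ for all
$i\geq2$.

We apply our test to $V'$ together with the operators on $K$ and on $R$,
at the pair
\begin{equation}
\psi=\sum_ja_je_j,\qquad\chi=\sum_jb_je_j^* .
\end{equation}
Here $a_1=b_1=1$, while $a_j=j\eta^2$ and $b_j=\eta$ for $j\geq2$, with
$\eta>0$ small. The products $a_jb_j$ are distinct and nonzero. Hence the
variations invisible on $K$ and on $R$ are $\dot a_j=\theta_ja_j$,
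$\dot b_j=-\theta_jb_j$. They change $\chi H\psi$ by
$\sum_j\theta_jg_j(H)$, where
\begin{equation}
g_j(H)=a_j\,\chi He_j-b_j\,e_j^*H\psi,\qquad\sum_jg_j=0 .
\end{equation}
For $i\geq2$ we have $-g_i(H)/\eta=H_{i1}+O(\eta)$. So $g_2,\dots,g_q$ are
independent on $V'$, and the pair is regular. Moreover, all $g_j$ vanish
on some $H\in V'$ that tends to $H^0$ as $\eta\to0$. This $H$ annihilates
every variation invisible on $K$ and $R$. By linear duality,
$H+H_K+H_R\in W$ for suitable operators $H_K$ on $K$ and $H_R$ on $R$.

The operators $u_ju_j^*\otimes1-1\otimes w_jw_j^*$ also belong to $W$.
They force a covector in the common left kernel to have the form
$\xi=\sum_jx_jb_je_j^*$. Apply $H+H_K+H_R$ to $\xi-x_i\chi$, and evaluate
on $e_i$. Since $e_j^*(H_K+H_R)e_i=0$ for $j\neq i$, we get
\begin{equation}
H_{1i}(x_1-x_i)+\eta\sum_{j\geq2}H_{ji}(x_j-x_i)=0,\quad i\geq2 .
\end{equation}
For small $\eta$ this system is diagonally dominant in the unknowns
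$x_i-x_1$. So all $x_i$ agree, and $\xi\propto\chi$. By (b), the proof of
(III) is complete.

In practice, (III) is applied as follows. Start from a largest known
subsystem. It must contain at least half of the parties. Let it absorb any
known subsystem that overlaps it and has at least as many parties as it
currently leaves out, and repeat. If all parties are absorbed, the family
is determining for every $d$. If the process stops earlier and $d\geq2^n$,
the family is determining only when the whole remainder is itself a known
subsystem and the count (\ref{cross}) holds.

We close with two limits of these results. Like Di\'osi's theorem, they
assume a bound on the rank of the competing states, and we make no claim
about competitors of higher rank. Also, the necessity part of (III) uses a
large local dimension. For small $d$ the merging rule remains valid, but
many small marginals may together supply the data that no single one of
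them holds. A classification in that regime would need further arguments.

\begin{thebibliography}{99}
\bibitem{LPW} N. Linden, S. Popescu, and W. K. Wootters, Phys. Rev. Lett.
{\bf 89}, 207901 (2002).
\bibitem{LW} N. Linden and W. K. Wootters, Phys. Rev. Lett. {\bf 89},
277906 (2002).
\bibitem{Dio} L. Di\'osi, Phys. Rev. A {\bf 70}, 010302(R) (2004).
\bibitem{Chen} J. Chen, H. Dawkins, Z. Ji, N. Johnston, D. Kribs,
F. Shultz, and B. Zeng, Phys. Rev. A {\bf 88}, 012109 (2013).
\bibitem{Huang} S. Huang, J. Chen, Y. Li, and B. Zeng, arXiv:1711.10878.
\bibitem{Qiu} X. Qiu, M. Qin, C. Cheng, L. Chen, and D. Chu,
arXiv:2608.24061.
\bibitem{JL} N. S. Jones and N. Linden, Phys. Rev. A {\bf 71}, 012324
(2005).
\bibitem{WHG} N. Wyderka, F. Huber, and O. G\"uhne, Phys. Rev. A {\bf 96},
010102(R) (2017).
\bibitem{ZSZ} W. Zhang, F. Shi, and X. Zhang, arXiv:2401.07499.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic
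Geometry} (Springer, 1998).
\bibitem{Mil} J. Milnor, {\it Topology from the Differentiable Viewpoint}
(University Press of Virginia, 1965), Sec.~4.
\bibitem{Con} R. Connelly, Discrete Comput. Geom. {\bf 33}, 549 (2005).
\bibitem{GHT} S. J. Gortler, A. D. Healy, and D. P. Thurston, Amer. J.
Math. {\bf 132}, 897 (2010).
\bibitem{SC} A. Singer and M. Cucuringu, SIAM J. Matrix Anal. Appl.
{\bf 31}, 1621 (2010).
\bibitem{CO} L. Chiantini and G. Ottaviani, SIAM J. Matrix Anal. Appl.
{\bf 33}, 1018 (2012).
\bibitem{Geh} G. P. Geh\'er, {\it Wigner's theorem on Grassmann spaces},
arXiv:1706.02329, Theorem 1 and Main Theorem.
\bibitem{note} Take $p$ parties with $d\geq2^p$ and $2s\leq p-2$. We show
that no nonzero $H=\sum_{|S|\leq s}H_S$, with $H_S$ in the complexified
$V_S$, annihilates a generic vector. It suffices to show that those $H$
of rank at most $\varrho$ form a variety of complex dimension at most
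$\varrho$. The pairs $([H],u)$ with ${\rm rank}\,H=\varrho$ and $Hu=0$
then have dimension at most $(\varrho-1)+(d^p-\varrho)<d^p$.

Reveal the components $H_S$ one at a time, in order of non-increasing
$|S|$. Two operators of rank at most $\varrho$ that agree in all
components before $S$ differ by some $H$ of rank at most $2\varrho$, with
no component on a proper superset of $S$. For each $i\in S$, let $g_i$ be
the clock or the shift matrix on party $i$. The map
$\prod_{i\in S}({\rm id}-{\rm Ad}\,g_i)$ kills every component of $H$
except $H_S$, and it multiplies the rank by at most $2^{|S|}$. The image
of $H_S$, as a matrix of size $d^{|S|}$, therefore has rank at most
$2^{|S|+1}\varrho\,d^{|S|-p}$. Such matrices form a variety of dimension
at most $2^{|S|+2}\varrho\,d^{2|S|-p}$. The $2^{|S|}$ choices of the $g_i$
give maps that are jointly injective on $V_S$, because only scalars
commute with both clock and shift. So the component $H_S$ adds at most
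$4^{|S|+1}\varrho\,d^{2|S|-p}\leq2^p\varrho/d^2$ dimensions. There are at
most $2^p$ components, and $4^p\varrho/d^2\leq\varrho$.
\end{thebibliography}
\end{document}
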